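\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\PR}{\mathcal P}
\newcommand{\A}{\mathcal A}

\title{Classification of propagation patterns\\ on a general metric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a bistable reaction-diffusion equation on a metric graph formed by a bounded finite graph and $N$ half-lines, called outer paths. Matano and Jimbo proved that a front arriving along one outer path either propagates into another given one or is blocked, and that propagation is a transitive relation. We extend this dichotomy to any set of incoming fronts, identify the outgoing waves, and then classify all the patterns that can occur. The map sending the set of incoming paths to the set of invaded paths is a closure operator. Conversely, for every bistable nonlinearity, every closure operator that fixes the empty set arises from a graph with edges of equal thickness and vertices of degree at most three. In particular, transitivity is the only universal law for a single front. On planar graphs a single front obeys exactly one more law. We also give an explicit rule that decides propagation on graphs with long edges, and we answer in the negative a question of Matano and Jimbo on the unification of outer paths.
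\end{abstract}

\tableofcontents

\section{Introduction}

A bistable front that travels through a network may pass some junctions and stop at others. Matano and Jimbo \cite{MJ} developed a general theory of this phenomenon for graphs made of an arbitrary bounded part and finitely many half-lines. Its basic results are the dichotomy between propagation and blocking and the transitivity of propagation. In the present paper we find all the laws of this kind. We first extend the theory to several incoming fronts and obtain a closure law that contains transitivity. Next we prove that every pattern obeying this law occurs. We then determine which single-front patterns occur on planar graphs. Finally we apply the same method to graphs with long edges and to a question left open in \cite{MJ}.

\subsection{Equation on a metric graph}

We follow the setting of \cite{MJ}. Let
\[
\Omega=D\cup\Omega_1\cup\cdots\cup\Omega_N
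\]
be a connected metric graph. The \emph{center graph} $D$ has finitely many edges, all of finite length. Each \emph{outer path} $\Omega_j$ is a half-line with coordinate $x_j\ge0$, attached to $D$ at a vertex ${\rm P}_j$. Every edge $E$ has a constant \emph{thickness} $\rho_E>0$. We consider
\begin{equation}\label{RD}
\partial_tu=\Delta_\Omega u+f(u).
\end{equation}
This means that $u$ is continuous, solves $\partial_tu=\partial_x^2u+f(u)$ on each edge, and satisfies at each vertex the Kirchhoff condition
\begin{equation}\label{K}
\sum_E\rho_E\,\partial_{\nu_E}u=0 .
\end{equation}
The sum runs over the incident edges, loops being counted twice, and $\partial_{\nu_E}$ is the derivative pointing into $E$. All solutions considered below take values in $[0,1]$.

Throughout, $f$ is an arbitrary $C^1$ function such that, for some $a\in(0,1)$,
\begin{equation}\label{f}
\begin{gathered}
f(0)=f(a)=f(1)=0,\qquad f<0\ \hbox{on }(0,a),\qquad f>0\ \hbox{on }(a,1),\\
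f'(0)<0,\qquad f'(a)>0,\qquad f'(1)<0,\qquad \textstyle\int_0^1f>0 .
\end{gathered}
\end{equation}
We put $F(s)=\int_0^sf$ and denote by $\beta$ the zero of $F$ in $(a,1)$. Let $\phi(x-ct)$, $c>0$, be the traveling wave on $\R$, so that
\[
\phi''+c\phi'+f(\phi)=0,\quad \phi'<0,\quad \phi(-\infty)=1,\quad\phi(0)=a,\quad\phi(+\infty)=0.
\]

\subsection{Formulation of the problem}

Write $[N]=\{1,\dots,N\}$ and let $\emptyset\ne I\subset[N]$. An entire solution $u$ of \eqref{RD} is a \emph{front-like solution from $I$} if there are real numbers $\tau_i$ $(i\in I)$ such that, as $t\to-\infty$,
\begin{equation}\label{front}
\begin{cases}
u(t,x_i)-\phi(-x_i-ct-\tau_i)\to0&\hbox{uniformly on $\Omega_i$, for each $i\in I$},\\
u(t,x)\to0&\hbox{uniformly on the rest of $\Omega$}.
\end{cases}
\end{equation}

\begin{thm}[Front-like solutions]\label{thm:front}
A front-like solution from $I$ exists for every choice of the $\tau_i$. All these solutions, whatever the $\tau_i$, converge locally uniformly as $t\to\infty$ to the same stationary solution $\widehat v_I$.
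\end{thm}

For $I=\{i\}$ this is the \emph{limit profile} $\widehat v_i$ of \cite{MJ}. For a function $w$ on $\Omega$, let $\A(w)$ be the set of $j$ such that $w\to1$ at infinity along $\Omega_j$.

\begin{df}
The \emph{propagation operator} of $\Omega$ is given by $\Gamma_\Omega(I)=\A(\widehat v_I)$ and $\Gamma_\Omega(\emptyset)=\emptyset$. The \emph{propagation matrix} has entries $\PR(i,j)=1$ if $j\in\Gamma_\Omega(\{i\})$ and $\PR(i,j)=0$ otherwise.
\end{df}

Theorem~2.5 of \cite{MJ} states that
\begin{equation}\label{trans}
\PR(i,j)=\PR(j,k)=1\ \Longrightarrow\ \PR(i,k)=1 .
\end{equation}
Our problem is to decide which operators and which matrices occur.

We now describe earlier work. Pauwelussen \cite{Pa} found one-way propagation at an abrupt change of thickness. Jimbo and Morita \cite{JM19,JM21} constructed front-like solutions on star graphs and obtained a sharp blocking criterion there. Particular graphs with two or three junctions are treated in \cite{IJM,JM24}. Monobe and Morita \cite{MM} constructed stationary patterns by assembling identical stars with long edges, and pinning on a periodic graph is studied in \cite{MOS}. For general graphs, \cite{MJ} proves dichotomy, minimality and \eqref{trans} for one incoming front, using the notion of limit profile from \cite{BHM}. It also gives an example of partial propagation and an example of one-way propagation, each under an additional inequality on $F$. In Euclidean domains with cylindrical branches, Guo, Hamel and Sheng \cite{GHS} considered several incoming fronts and identified the outgoing waves, assuming that $u\to1$ locally uniformly. We know of no earlier classification of the possible patterns.

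Our constructions use pieces of graph as logic gates. The idea of making gates out of channel geometry is familiar for excitable media \cite{TS}.

\subsection{Organization of the paper}

The results are stated in Section~\ref{s:main}. Section~\ref{s:prelim} collects facts on the phase portrait and on supersolutions. The proofs are in Section~\ref{s:proofs}. The dynamics is dealt with in Section~\ref{ss:dyn}, and the remaining arguments are stationary. They rest on a gluing lemma (Section~\ref{ss:glue}) and on two reductions, to equal thickness and to triple junctions (Section~\ref{ss:reduce}). The graphs are constructed in Sections~\ref{ss:class}--\ref{ss:unif}.

\section{Main results}\label{s:main}

\subsection{Dichotomy and minimality}

The next two theorems extend \cite[Theorems 2.1 and 2.2]{MJ} to several fronts. The first also describes the solution uniformly on $\Omega$, without assuming that $\widehat v_I\equiv1$.

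\begin{thm}[Dichotomy]\label{thm:dich}
Let $u$ be a front-like solution from $I$. As $t\to\infty$, $u\to\widehat v_I$ uniformly on $D$ and on each $\Omega_i$, $i\in I$. For $j\notin I$ the following holds.
\begin{itemize}
\item[\rm(a)] If $\widehat v_I({\rm P}_j)\le\beta$, then $\widehat v_I\to0$ along $\Omega_j$, and $u\to\widehat v_I$ uniformly on $\Omega_j$.
\item[\rm(b)] If $\widehat v_I({\rm P}_j)>\beta$, then $\widehat v_I\to1$ along $\Omega_j$, and for some $\theta_j\in\R$,
\[
\lim_{t\to\infty}\ \sup_{x_j\ge0}\big|u(t,x_j)-\widehat v_I(x_j)\,\phi(x_j-ct-\theta_j)\big|=0 .
\]
\end{itemize}
\end{thm}

\begin{thm}[Minimality]\label{thm:min}
We have $I\subset\A(\widehat v_I)$. Moreover $\widehat v_I\le w$ for every stationary supersolution $w:\Omega\to[0,1]$ with $I\subset\A(w)$.
\end{thm}

\subsection{Classification of propagation patterns}

We call a graph \emph{plain} if all its edges have thickness $1$ and all its vertices have degree at most $3$. The following is our main theorem.

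\begin{thm}[Classification]\label{thm:class}
Fix $N\ge2$ and any $f$ satisfying \eqref{f}. For a map $\Gamma$ from the subsets of $[N]$ to the subsets of $[N]$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Gamma=\Gamma_\Omega$ for some graph $\Omega$.
\item[\rm(b)] $\Gamma=\Gamma_\Omega$ for some plain graph $\Omega$.
\item[\rm(c)] $\Gamma$ is a closure operator fixing the empty set; that is, for all $I,J$,
\begin{equation}\label{closure}
\Gamma(\emptyset)=\emptyset,\qquad I\subset\Gamma(I),\qquad J\subset\Gamma(I)\ \Longrightarrow\ \Gamma(J)\subset\Gamma(I).
\end{equation}
\end{itemize}
\end{thm}

For a matrix $(P(i,j))$ with entries in $\{0,1\}$ and unit diagonal, put $S_i=\{j:P(i,j)=1\}$. If the matrix is transitive, then $\Gamma(I)=\bigcup_{i\in I}S_i$ satisfies \eqref{closure}. Hence \eqref{trans} has a converse.

\begin{cor}[Transitivity is the only law]\label{cor:trans}
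For any $f$ satisfying \eqref{f}, a $0$--$1$ matrix with unit diagonal is a propagation matrix if and only if it is transitive. The graph can be taken plain.
\end{cor}

\begin{rem}
The graph depends on $f$, but the set of possible patterns does not. This is so even when $F(1)$ is so small that a star with three equal edges blocks every front. The theorem also shows that fronts can cooperate in an arbitrary way: whether $\Omega_N$ is invaded can be any monotone Boolean function of the set $I\subset[N-1]$ that vanishes at $I=\emptyset$.
\end{rem}

\subsection{Planar graphs}

Add a point at infinity to each outer path. We call $\Omega$ \emph{planar} if it then embeds topologically in a closed disk, with these points on the boundary in the cyclic order $1,\dots,N$. For four distinct indices, we say that $\{i,j\}$ \emph{crosses} $\{k,l\}$ if exactly one of $k,l$ lies between $i$ and $j$.

\begin{thm}[Planar classification]\label{thm:planar}
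Fix any $f$ satisfying \eqref{f}. A $0$--$1$ matrix $P$ with unit diagonal is the propagation matrix of a planar graph if and only if it is transitive and, whenever $\{i,j\}$ crosses $\{k,l\}$,
\begin{equation}\label{cross}
P(i,j)=P(k,l)=1\ \Longrightarrow\ P(i,l)=1\ \hbox{ or }\ P(k,j)=1 .
\end{equation}
The planar graph can be taken plain.
\end{thm}

For example, the pattern consisting of $1\to3$ and $2\to4$ occurs, but on no planar graph. It becomes planar when $1\to4$ is added. For transitive matrices, \eqref{cross} amounts to the ABAB-free condition of discrete geometry \cite{AKP} for the sets $S_i$. It is also reminiscent of the Monge condition for distances in planar networks \cite{CT}. No result from these works is used. We have not classified the operators $\Gamma_\Omega$ of planar graphs for several fronts, nor the patterns on trees.

\subsection{Graphs with long edges}

Let
\[
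\kappa=\sqrt{1-F(1)/F(a)}>1 .
\]
For a set $C$ of edges at a vertex, let $\rho(C)$ be their total thickness and $C^c$ the set of the other edges at that vertex. Given $I$, consider the following \emph{cascade}. Initially the active edges are the $\Omega_i$ with $i\in I$. Whenever the set $C$ of active edges at some vertex satisfies $\kappa\rho(C)>\rho(C^c)$, all edges at that vertex become active. This is repeated until nothing changes.

\begin{thm}[Criterion for long edges]\label{thm:long}
Fix the combinatorial structure of $\Omega$ and the thickness of its edges. Assume that $\kappa\rho(C)\ne\rho(C^c)$ for every set $C$ of edges at every vertex. If all edges of $D$ are long enough, then for every $I$, $\Gamma_\Omega(I)$ is the set of outer paths that are active at the end of the cascade.
\end{thm}

For one vertex and one front this is the criterion of \cite{JM19,JM21}; see \cite[Theorem 2.13]{MJ}. Results on particular graphs with long edges are in \cite{IJM,JM24} and \cite[Sections 2.4 and 2.5]{MJ}. The cascade is a threshold rule of the type used in models of contagion \cite{Mo}.

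\subsection{Unification of outer paths}

To \emph{unify} $\Omega_1,\dots,\Omega_m$ at distances $L_1,\dots,L_m$ is to delete the parts $\{x_k>L_k\}$, identify the $m$ new endpoints, and attach a single outer path there. All these paths have the same thickness. By \cite[Theorem 2.11]{MJ}, a front that propagates into all of $\Omega_1,\dots,\Omega_m$ also propagates into the new path, provided that the $L_k$ are large. Remark~2.12 of \cite{MJ} asks whether this proviso can be dropped. It cannot, and no lower bound on the $L_k$ in terms of $f$ and $m$ can replace it.

\begin{thm}[Unification can cause blocking]\label{thm:unif}
Let $f$ satisfy \eqref{f}, and let $m\ge2$ and $L_1,\dots,L_m>0$ be arbitrary. There is a graph with $N=m+1$ outer paths and all edges of thickness $1$ such that $\PR(N,k)=1$ for $k=1,\dots,m$, while after unifying $\Omega_1,\dots,\Omega_m$ at distances $L_1,\dots,L_m$, blocking occurs from $\Omega_N$ to the new outer path.
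\end{thm}

\section{Preliminaries}\label{s:prelim}

\subsection{Phase portrait}

On each edge a stationary solution satisfies $v''+f(v)=0$, so its \emph{energy} $H=\frac12(v')^2+F(v)$ is constant there. Put
\[
p(s)=\sqrt{2(F(1)-F(s))}\quad(0\le s\le1),\qquad q(s)=\sqrt{-2F(s)}\quad(0\le s\le\beta).
\]
Since $p^2=q^2+2F(1)$ and $q$ is largest at $a$, we have
\begin{equation}\label{pq}
p>q\ \hbox{ and }\ p\ge\kappa q\ \hbox{ on }[0,\beta],\qquad p(a)=\kappa q(a).
\end{equation}
Let $V$ be the pulse solution, given by $V(0)=\beta$, $V'(0)=0$. For $x>0$ it decreases to $0$, with $V'=-q(V)$.

\begin{lem}\label{lem:half}
A solution of $v''+f(v)=0$ on $[0,\infty)$ with $0\le v\le1$ is of exactly one of the following types:
\[
\hbox{\rm(on)}\ \ H=F(1),\ v'=p(v),\ v\to1;\qquad
\hbox{\rm(off)}\ \ H\le0,\ v\le\beta,\ |v'|\le q(v).
\]
\end{lem}

\begin{proof}
If $H\le0$, then $F(v)\le0$ and $v$ is off. If $H>F(1)$, then $|v'|$ is bounded below and $v$ leaves $[0,1]$. If $0<H<F(1)$, or if $H=F(1)$ and $v'<0$, then $v$ eventually decreases and crosses $0$ with slope $-\sqrt{2H}$. In the remaining case $v$ is on.
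\end{proof}

\subsection{Supersolutions and the comparison principle}

A stationary \emph{supersolution} is a continuous function $w:\Omega\to[0,1]$ that is piecewise $C^2$ for a locally finite subdivision, satisfies $w''+f(w)\le0$ on each piece, and makes the sum in \eqref{K} nonpositive at every vertex and subdivision point. Subsolutions and time-dependent versions are defined in the usual way. Bounded sub- and supersolutions that are ordered initially remain ordered \cite[Proposition 3.3]{MJ}. We also use well-posedness and the standard parabolic estimates; see \cite[Sections 1.1 and 3.2]{MJ}.

\begin{rem}[Replacement]\label{rem:replace}
Let $v$ be a stationary solution, and let $U$ be a set on which another solution is smaller than $v$, the two being equal on $\partial U$. Replacing $v$ by the other solution on $U$ gives a supersolution $w$. Indeed, by uniqueness for the ODE, two solutions on an edge either coincide or meet at isolated points. At a point of $\partial U$ we have $w=v$, and $w\le v$ nearby, so $\partial_\nu w\le\partial_\nu v$ along each edge.
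\end{rem}

\begin{lem}[Tails]\label{lem:tail}
There is a positive supersolution $w$ on the half-line $x>0$ with $w(0)=\xi$, $w'(0)=s$ that is
\begin{itemize}
\item[\rm(i)] eventually equal to $1$, if $0<\xi<1$ and $s>p(\xi)$;
\item[\rm(ii)] eventually equal to $a$, if $0<\xi<\beta$ and $-q(\xi)<s<0$.
\end{itemize}
\end{lem}

\begin{proof}
Follow the solution of $w''+f(w)=0$ with these data. In case (i) it increases to $1$ within a finite distance. In case (ii) it is periodic, with values in $(0,\beta)$, and it crosses $a$ upward at some point. Continue by the constant $1$ or $a$. The resulting corner is concave.
\end{proof}

\subsection{Perturbed traveling waves}

Extend $f$ linearly outside $[0,1]$ and put $M=\sup|f'|$. Fix $\delta,\sigma>0$ such that $f'\le-\sigma$ within distance $3\delta$ of $0$ and of $1$. Fix $z_0$ such that $\phi(z)\notin[\delta,1-\delta]$ for $|z|>z_0$, and put $K_0=(M+\sigma)/\min_{|z|\le z_0}|\phi'(z)|$. The following computation is due in essence to Fife and McLeod \cite{FM}.

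\begin{lem}\label{lem:wave}
Let $z^\pm=x-ct-b\mp\eta(t)$ with $\eta'\ge0$, and let $r(t,x)$ satisfy $0\le r\le2\delta$ and $r_t-r_{xx}+\sigma r\ge0$. Suppose that $\eta'\ge K_0r$ wherever $|z^\pm|\le z_0$. Then $\phi(z^+)+r$ is a supersolution and $\phi(z^-)-r$ is a subsolution of $u_t=u_{xx}+f(u)$. The same holds with $-x$ in place of $x$ in $z^\pm$.
\end{lem}

\begin{proof}
With $u^\pm=\phi(z^\pm)\pm r$ we have
\[
\pm\big(u^\pm_t-u^\pm_{xx}-f(u^\pm)\big)=\eta'|\phi'|+r_t-r_{xx}\mp\big(f(\phi\pm r)-f(\phi)\big).
\]
The last term is at least $\sigma r$ if $|z^\pm|>z_0$. Otherwise it is at least $-Mr$, while $\eta'|\phi'|\ge(M+\sigma)r$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Existence, minimality and dichotomy}\label{ss:dyn}

The comparison of ancient solutions used below is adapted from \cite[Section 4.1]{MJ}.

\begin{proof}[Proof of Theorems~\ref{thm:front} and \ref{thm:min}]
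\emph{Existence.} There is $\nu>0$ such that $\phi,\phi',\phi''=O(e^{-\nu z})$ as $z\to+\infty$. Fix $0<\lambda<\nu c$ and a smooth function $0\le\chi\le1$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put
\[
u^\pm=\chi(x_i)\,\phi\big(-x_i-ct-\tau_i\mp K_0\lambda^{-1}e^{\lambda t}\big)\pm e^{\lambda t}\quad\hbox{on }\Omega_i\ (i\in I),
\]
and $u^\pm=\pm e^{\lambda t}$ elsewhere. For very negative $t$, $u^+$ is a supersolution and $u^-$ is a subsolution. On $\{x_i\ge2\}$ this is Lemma~\ref{lem:wave}. Elsewhere $\pm(u^\pm_t-u^\pm_{xx}-f(u^\pm))\ge\lambda e^{\lambda t}-O(e^{\nu ct})$, and $u^\pm$ are constant in space near the vertices. The solution with datum $\max(u^-,0)$ at time $-n$ stays between $u^-$ and $u^+$ up to a time independent of $n$. Letting $n\to\infty$ along a subsequence gives an entire solution satisfying \eqref{front}.

\emph{Upper bound.} Let $u$ be any front-like solution from $I$, and let $w$ be a supersolution with $I\subset\A(w)$. We claim that
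\begin{equation}\label{uw}
u\le w\quad\hbox{on }\R\times\Omega .
\end{equation}
Choose $R$ such that $w\ge1-\delta$ on the sets $\{x_i\ge R\}$, $i\in I$. Then choose $T$ such that $u\le\delta$ outside these sets for $t\le T$. Put $h=u-w$. Where $h>0$ and $t\le T$, the values $u,w$ lie both in $[0,\delta]$ or both in $[1-\delta,1]$. Hence, for $t\le T$, $h$ is a subsolution of
\[
h_t=\Delta_\Omega h-\sigma\max(h,0)+M\max(-h,0).
\]
It follows that $h\le e^{-\sigma(t-T_1)}$ for $T_1\le t\le T$. Letting $T_1\to-\infty$ gives \eqref{uw} for $t\le T$, and then for all $t$ by comparison.

\emph{Convergence.} For $b\in(\beta,1)$, let $\Psi_b$ be the solution of $v''+f(v)=0$ with $v(0)=b$, $v'(0)=0$, extended by zero beyond its first zero on each side. It is a compactly supported subsolution. By \eqref{front} there are $t_0,y_0$ such that, for all $i\in I$ and $y\ge y_0$, the function $\Psi_b(x_i-y)$ is supported in the interior of $\Omega_i$ and lies below $u(t_0,\cdot)$. By comparison,
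\begin{equation}\label{bump}
u(t,x_i)\ge b\qquad(t\ge t_0,\ x_i\ge y_0,\ i\in I).
\end{equation}
Let $U$ be the solution with datum $\sum_{i\in I}\Psi_b(x_i-y_0)$ at time $t_0$. It increases to a stationary solution $v$, and $I\subset\A(v)$ by Lemma~\ref{lem:half}, because $b>\beta$. By \eqref{uw}, $U\le u\le v$ for $t\ge t_0$, so $u\to v$ locally uniformly. By \eqref{uw} again, $v$ is the least supersolution $w$ with $I\subset\A(w)$. In particular $v$ does not depend on $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Write $v=\widehat v_I$. Uniform convergence on $\Omega_i$, $i\in I$, follows from \eqref{bump}, since $b$ can be taken close to $1$. If $j\notin I$ and $v({\rm P}_j)\le\beta$, replace $v$ by $\min(v,V)$ on $\Omega_j$. Remark~\ref{rem:replace} and Theorem~\ref{thm:min} give $v\le V$ on $\Omega_j$. As $0\le u\le v$, this proves (a).

Now let $v({\rm P}_j)>\beta$. Then $v$ increases to $1$ along $\Omega_j$ by Lemma~\ref{lem:half}. Write $x=x_j$. Fix $\mu>0$ with $\mu c,\mu^2\le\sigma$, and put $K=2K_0/(\mu c)$. Suppose that $R,T,b$ and $\ep\in(0,\delta]$ satisfy
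\begin{equation}\label{cond}
u(t,R)\ge1-\ep\ \ (t\ge T),\qquad b\ge R+z_0+K\delta,\qquad\phi(R-b)\ge1-\ep .
\end{equation}
For $t\ge T$ and $x\ge R$ define
\[
r=\ep\big(e^{-\mu c(t-T)}+e^{-\mu(x-R)}\big),\qquad \eta=K\ep\big(1-e^{-\mu c(t-T)}\big),
\]
and $u^\pm=\phi(z^\pm)\pm r$ with $z^\pm=x-c(t-T)-b\mp\eta$. If $|z^\pm|\le z_0$, then $x-R\ge c(t-T)$, whence $\eta'\ge K_0r$. So Lemma~\ref{lem:wave} applies. Also $u^-\le u\le u^+$ at $x=R$ by \eqref{cond}. Therefore, on $x\ge R$,
\begin{equation}\label{trap}
\begin{aligned}
u(T,x)\ge\phi(x-b)-\ep\ &\Longrightarrow\ u\ge u^-\quad(t\ge T),\\
u(T,x)\le\phi(x-b)+\ep\ &\Longrightarrow\ u\le u^+\quad(t\ge T).
\end{aligned}
\end{equation}

First take $\ep=\delta$ and $R$ with $v(R)>1-\delta$. Fix a large $b$. By locally uniform convergence, \eqref{cond} and the first hypothesis in \eqref{trap} hold if $T$ is large. Next choose $t_0<T$ with $u(t_0,\cdot)\le\delta/2$ on $\Omega_j$. Comparison on $\Omega_j$ with the supersolution $\delta/2+e^{(M+1)(t-t_0)-x}$ gives $\limsup_{x\to\infty}u(T,x)\le\delta/2$. So the second hypothesis in \eqref{trap} holds with a larger $b$. Thus, for some constant $B$,
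\begin{equation}\label{trap2}
\phi(x-ct+B)-r\le u\le\phi(x-ct-B)+r\qquad(t\ge T,\ x\ge R).
\end{equation}

Along a subsequence, $u(t+n,x+cn)$ converges locally uniformly to a solution $U$ on $\R$ that satisfies \eqref{trap2} with $r=0$. By \cite[Theorem 3.1]{FM}, a solution on $\R$ whose datum has limits $1$ at $-\infty$ and $0$ at $+\infty$ converges uniformly to a translate of the wave. Hence $U(t,x)-\phi(x-ct-\theta)\to0$ uniformly for some $\theta$.

Now let $\ep\in(0,\delta]$ be arbitrary. Choose $s$ with $|U(s,x)-\phi(x-cs-\theta)|\le\ep/2$ for all $x$. Choose $R'\ge R$ with $v(R')>1-\ep$ and $\delta e^{-\mu(R'-R)}<\ep/4$. For large $n$ in the subsequence, put $T'=n+s$ and $b'=cT'+\theta$. Then $(R',T',b',\ep)$ satisfies \eqref{cond}, and $|u(T',x)-\phi(x-b')|\le\ep$ for $x\ge R'$. Indeed, this follows from the convergence to $U$ where $|x-b'|$ is bounded, and from \eqref{trap2} where $|x-b'|$ is large. By \eqref{trap},
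\[
|u(t,x)-\phi(x-ct-\theta)|\le\big(2+K\sup|\phi'|\big)\ep\qquad(t\ge T',\ x\ge R').
\]
On $x\ge R'$ we have $1-v<\ep$. On $[0,R']$ we have $u\to v$ and $\phi(x-ct-\theta)\to1$ uniformly. This proves (b).
\end{proof}

\subsection{Closed sets and gluing}\label{ss:glue}

By Theorem~\ref{thm:min}, $J\subset\Gamma_\Omega(I)$ implies $\widehat v_J\le\widehat v_I$ for nonempty $J$. Hence $\Gamma_\Omega$ satisfies \eqref{closure}. Call $C\subset[N]$ \emph{closed} if $\Gamma_\Omega(C)=C$. Then $\Gamma_\Omega(I)$ is the smallest closed set containing $I$, so the closed sets determine $\Gamma_\Omega$. Theorem~\ref{thm:min} also gives
\begin{equation}\label{closed}
\begin{aligned}
C\hbox{ is closed}&\iff C=\A(v)\hbox{ for a stationary solution }v\\
&\iff C=\A(w)\hbox{ for a supersolution }w .
\end{aligned}
\end{equation}
From now on auxiliary graphs may have $N=1$, and we also call outer paths \emph{ends}.

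\begin{df}
A \emph{barrier} for $C$ is a positive supersolution $w$ with two properties. First, outside a bounded set, $w=1$ on the ends in $C$ and $w=a$ on the other ends. Second, at each vertex of $\Omega$, either $w$ is locally constant or the sum in \eqref{K} is strictly negative. We call $C$ \emph{strictly closed} if it has a barrier.
\end{df}

Strictly closed sets are closed by \eqref{closed}. The \emph{trivial} sets $\emptyset$ and $[N]$ are strictly closed, with barriers $a$ and $1$. The next lemma is the criterion of Jimbo and Morita in the form that we need.

\begin{lem}[Stars]\label{lem:star}
Let $C$ be a nontrivial set of ends of a star graph. If $\kappa\rho(C)>\rho(C^c)$, then $C$ is not closed. If $\kappa\rho(C)<\rho(C^c)$, then $C$ is strictly closed.
\end{lem}

\begin{proof}
Suppose that $C=\A(v)$ for a stationary solution with central value $\xi$. Lemma~\ref{lem:half} and \eqref{K} give $\xi\le\beta$ and $0<\rho(C)p(\xi)\le\rho(C^c)q(\xi)$. By \eqref{pq}, $\kappa\rho(C)\le\rho(C^c)$. If this inequality is strict, take the tails of Lemma~\ref{lem:tail} with $\xi=a$, and with slope $p(a)+\ep$ on $C$ and $-q(a)+\ep$ on $C^c$. For small $\ep$ they form a barrier.
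\end{proof}

Take finitely many graphs, called \emph{pieces}, and match some of their ends in pairs of equal thickness. Replace each pair by one bounded edge of that thickness, called a \emph{link}, which joins the two attachment vertices. Assume that the resulting graph $\Omega$ is connected. Its ends are the unmatched ends. A \emph{state} assigns the value $0$ or $1$ to each link and each unmatched end. It selects in each piece the set of ends with value $1$. Its \emph{trace} is the set of unmatched ends with value $1$.

\begin{lem}[Gluing]\label{lem:glue}
If all links are long enough, the following holds.
\begin{itemize}
\item[\rm(a)] Every closed set of $\Omega$ is the trace of a state that selects a closed set in every piece.
\item[\rm(b)] If a state selects a strictly closed set in every piece, then its trace is strictly closed in $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
For (b), take a barrier on each piece. On two matched ends, the barriers are eventually equal to the same constant, so they fit together on a long link.

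Suppose that (a) fails. Then there are a set $C$ that is not such a trace, and stationary solutions $v_n$ with $\A(v_n)=C$ on glued graphs whose shortest link has length tending to infinity. Since $v_n$ and $v_n''$ are bounded, a subsequence converges in $C^1$, on every bounded part of every piece, to a stationary solution on that piece. The energy of $v_n$ on a link converges, and its limit is the energy on both ends that form the link. By Lemma~\ref{lem:half}, these two ends are both on or both off. On an unmatched end, the energy of $v_n$ is always $F(1)$ if the end is in $C$, and always nonpositive otherwise. So the limit solutions define a state with trace $C$. By \eqref{closed} it selects closed sets, which is a contradiction.
\end{proof}

In what follows, gluing is always done with links long enough for this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
The graph is glued from the stars at its vertices. By Lemma~\ref{lem:star} and the hypothesis, every closed set of each star is strictly closed. Moreover, a set of edges of a star is closed exactly when the cascade rule does not enlarge it. By Lemma~\ref{lem:glue}, the closed sets of $\Omega$ are the traces of the edge sets that are stable under the cascade. The cascade produces the smallest stable set containing the $\Omega_i$, $i\in I$. Its trace is therefore $\Gamma_\Omega(I)$.
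\end{proof}

\subsection{Reduction to plain graphs}\label{ss:reduce}

A bounded edge of integer thickness $n$ can be replaced by $n$ parallel edges of thickness $1$ and of the same length. Copying a function onto each of them preserves front-like solutions and barriers, so $\Gamma_\Omega$ does not change. It remains to connect such edges to ends of thickness $1$. A jump from thickness $1$ to thickness $2$ blocks the front when $\kappa\le2$, so we produce intermediate thicknesses by homogenization.

\begin{lem}[Adapters]\label{lem:adapter}
For any positive integers $k,l$ there is a graph homeomorphic to a line, with integer thickness on every edge and with ends of thickness $k$ and $l$, all of whose closed sets are trivial.
\end{lem}

\begin{proof}
Assume $k<l$, the case $k=l$ being immediate from Lemma~\ref{lem:star}. Choose real numbers $k=\rho_0<\rho_1<\dots<\rho_d=l$ with $\rho_{i}<\kappa\rho_{i-1}$. By Lemmas~\ref{lem:star} and \ref{lem:glue}, a line $G$ with these successive thicknesses and long bounded edges has only trivial closed sets. Fix $G$.

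Consider a bounded edge of $G$, of thickness $\rho\in(1,l)$ and length $L$. For $\theta\in[0,1]$ put $\alpha_1=1-\theta+\theta l$ and $\alpha_2=1-\theta+\theta/l$. The ratio $\alpha_1/\alpha_2$ runs from $1$ to $l^2$, so we can choose $\theta$ with $\alpha_1/\alpha_2=\rho^2$. Replace the edge by a segment of length $L/\sqrt{\alpha_1\alpha_2}$ made of $n$ equal cells. Each cell has thickness $l$ on a fraction $\theta$ of its length and thickness $1$ on the rest. Doing this on every bounded edge gives a line $G_n$ with integer thickness $\rho^{(n)}(x)$.

Suppose that infinitely many $G_n$ have a nontrivial closed set. We may assume that it is a fixed set $C=\A(v_n)$. The flux $J_n=\rho^{(n)}v_n'$ is continuous, and
\[
v_n'=J_n/\rho^{(n)},\qquad J_n'=-\rho^{(n)}f(v_n).
\]
By Lemma~\ref{lem:half}, $J_n$ is bounded on the ends. So $v_n$ and $J_n$ are uniformly bounded and uniformly Lipschitz, and a subsequence converges locally uniformly. On the segment above, $\rho^{(n)}\to\alpha_1$ and $1/\rho^{(n)}\to\alpha_2$ weakly. Hence the limit satisfies $v'=\alpha_2J$ and $J'=-\alpha_1f(v)$ there. In the variable $y=\sqrt{\alpha_1\alpha_2}\,x$, this reads $J=\rho v_y$ and $v_{yy}+f(v)=0$. As $J$ is continuous, $v$ is a stationary solution on $G$. The energies on the ends converge, so $\A(v)=C$. This is a contradiction, and thus $G_n$ has the required property for large $n$.
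\end{proof}

Given a graph with integer thicknesses, we \emph{normalize} it by gluing to each end an adapter that leads to thickness $1$. By Lemma~\ref{lem:glue}, this creates no new closed set and keeps every strictly closed set.

A \emph{module} is a graph with integer thicknesses and ends of thickness $1$ in which every closed set is strictly closed. By Lemma~\ref{lem:glue}, a graph glued from modules is a module. Its closed sets are exactly the traces of the states that select a closed set in every piece.

\begin{lem}[Triple junctions]\label{lem:plain}
For every module there is a plain graph with the same closed sets. It is planar if the module is.
\end{lem}

\begin{proof}
First pass to parallel edges, so that every thickness is $1$. Let ${\rm Q}$ be a vertex of degree $d\ge4$ with incident edges $E_1,\dots,E_d$, listed in cyclic order in the planar case. Replace ${\rm Q}$ by a path ${\rm Q}_1\cdots{\rm Q}_d$ with edges of length $\ell$, and attach $E_k$ to ${\rm Q}_k$. Do this at all such vertices. The new graph is plain, and planarity is preserved. We show that it has the same closed sets when $\ell$ is small.

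Suppose that $C=\A(v_n)$ for stationary solutions on the new graphs, with $\ell=\ell_n\to0$. Along a subsequence, $v_n$ converges in $C^1_{\rm loc}$ on the old edges. The Kirchhoff conditions at ${\rm Q}_1,{\rm Q}_2,\dots$ successively bound the slopes on the new edges, so the limit is continuous at ${\rm Q}$. Adding these conditions shows that the limit satisfies \eqref{K} at ${\rm Q}$. The energies on the ends converge, so $C$ is closed in the old graph.

Conversely, let $w$ be a barrier for $C$ on the old graph. If $w$ is constant near ${\rm Q}$, extend it by that constant. Otherwise its slopes $s_k$ along the $E_k$ satisfy $\sum s_k=-\gamma<0$. On the new path take a continuous function $\widetilde w$ with $\widetilde w''=-\max_{[0,1]}|f|$ on each edge. Choose its slopes successively so that the Kirchhoff sum at ${\rm Q}_k$, computed with $s_k$ on $E_k$, equals $-\gamma/d$ for $k<d$. At ${\rm Q}_d$ the sum is then $-\gamma/d+O(\ell)$. Fix the additive constant by $\max\widetilde w=w({\rm Q})$. Then $\ep_k=w({\rm Q})-\widetilde w({\rm Q}_k)$ is nonnegative and $O(\ell)$.

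Let $x_0>0$ be less than half the length of every old edge. On $E_k$, with $x$ the distance from ${\rm Q}$, subtract from $w$ the function
\[
\ep_k\,\frac{\sinh\big(\sqrt M(x_0-x)\big)}{\sinh\big(\sqrt Mx_0\big)}\qquad(0\le x\le x_0).
\]
This restores continuity, preserves the inequality $w''+f(w)\le0$, and creates a concave corner at $x_0$. It changes $s_k$ by $O(\ell)$. For small $\ell$ we obtain a supersolution on the new graph, so $C$ is closed there.
\end{proof}

\subsection{Proof of the classification theorem}\label{ss:class}

We describe a set of ends by variables in $\{0,1\}$, one for each end, and a module by the conditions on these variables that define its closed sets. We need three planar modules.

\medskip\noindent
\textbf{Diode.} \emph{There is a module with an input $x$, an output $x'$ and the condition $x\le x'$.}

Normalize the star whose end $x$ has integer thickness $n>\kappa$ and whose end $x'$ has thickness $1$. By Lemma~\ref{lem:star}, $\{x\}$ is not closed and $\{x'\}$ is strictly closed.

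\medskip\noindent
\textbf{Hub.} \emph{For every $d\ge1$ there is a module with $d$ ends and the condition that all variables are equal.}

Choose an integer $n$ with $\kappa n>n+1$, and consider the star with ends of thickness $n,n,1$. By Lemma~\ref{lem:star}, a closed set that contains a thick end contains all three ends. Arrange $d$ normalized copies in a ring, linking the thin end of each to one thick end of the next. The other thick ends point outward and stay unmatched. If one of them has value $1$, this value passes around the ring to all the others. So every closed set is trivial, and hence strictly closed.

\medskip\noindent
\textbf{Gate.} \emph{For every $d\ge1$ there is a module with inputs $x_1,\dots,x_d$, an output $x'$ and the condition $\min(x_1,\dots,x_d)\le x'$.}

Let $n$ be the integer with $n<\kappa d\le n+1$. Consider the star with $d$ inputs of thickness $1$ and one output of thickness $n$. By Lemma~\ref{lem:star}, the set of all inputs is not closed. Every proper subset of the inputs is strictly closed, since $\kappa(d-1)<n+1$. Normalize the star and glue a diode to each end, pointing inward on the inputs and outward on the output. By Lemma~\ref{lem:glue}(a), every closed set satisfies the stated condition. Conversely, take values that satisfy it. If all $x_i=1$, select all the ends of the star. Otherwise select only the inputs with $x_i=1$. In both cases the conditions of the diodes hold, so Lemma~\ref{lem:glue}(b) gives a barrier.

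\begin{proof}[Proof of Theorem~\ref{thm:class}]
Clearly (b) implies (a), and we saw in Section~\ref{ss:glue} that (a) implies (c). Assume (c). For each $j\in[N]$ take a hub with as many ends as are needed below, and with one further end that serves as $\Omega_j$. For each nonempty $I$ and each $j\in\Gamma(I)$, take a gate with $|I|$ inputs. Link its inputs to the hubs $i\in I$ and its output to the hub $j$. The glued graph is connected, because $I=[N]$ is included. It is a module, and $C$ is closed in it if and only if
\[
I\subset C\ \Longrightarrow\ \Gamma(I)\subset C\qquad\hbox{for all }I.
\]
By \eqref{closure}, this means that $\Gamma(C)=C$. Also by \eqref{closure}, $\Gamma(I)$ is the smallest such set containing $I$. So the propagation operator of the module is $\Gamma$, and Lemma~\ref{lem:plain} gives (b).
\end{proof}

\subsection{Analysis of planar graphs}\label{ss:planar}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:planar}]
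Suppose that $\{i,j\}$ crosses $\{k,l\}$, that $\PR(i,j)=\PR(k,l)=1$, and that $\PR(i,l)=\PR(k,j)=0$. By \eqref{trans}, $\PR(k,i)=0$. Hence the open set $W=\{\widehat v_i>\widehat v_k\}$ contains the far parts of both $\Omega_i$ and $\Omega_j$.

We claim that $W$ is connected. Otherwise it has a component $U$ that misses the far part of $\Omega_i$. Replace $\widehat v_i$ by $\widehat v_k$ on $U$. By Remark~\ref{rem:replace}, we obtain a supersolution that tends to $1$ along $\Omega_i$ and is smaller than $\widehat v_i$ on $U$. This contradicts Theorem~\ref{thm:min}.

Thus $W$ contains an arc joining the points at infinity of $\Omega_i$ and $\Omega_j$. In the same way, $\{\widehat v_k>\widehat v_i\}$ contains an arc joining those of $\Omega_k$ and $\Omega_l$. The two arcs are disjoint, which is impossible in a disk.
\end{proof}

The converse needs a module in which two signals cross. The argument just given shows that one of them must leak into the other. We first build a graph in which a signal passes across an already invaded line.

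\begin{lem}\label{lem:core}
There is a planar graph with integer thicknesses and four ends $x,y,x',y'$, in this cyclic order, with the following properties.
\begin{itemize}
\item[\rm(i)] A closed set that contains $y$ contains $y'$.
\item[\rm(ii)] A closed set that contains $x$ and $y$ contains $x'$.
\item[\rm(iii)] The set $\{y,y'\}$ is strictly closed.
\end{itemize}
\end{lem}

\begin{proof}
We choose positive constants in the following order, with $g,K,k,g'$ rational.
\begin{enumerate}
\item Take $g$ with $2g<\min_{[0,\beta]}(p-q)$, and $K$ with $Kq(a)>g$.
\item Take $\zeta\in(\beta,1)$ with $2p(\zeta)<g(\zeta-a)$. This is possible since $p(1)=0$.
\item Take $k$ such that $\Theta:=\max_{0\le s\le\beta}(s+kq(s))$ lies in $(\zeta,1)$. This is possible since $\Theta$ increases continuously from $\beta$ to $\infty$ with $k$. The maximum is attained at some $\xi\in(0,\beta)$.
\item Take $\Theta'\in(\Theta,1)$, and $g'\le g$ with $g'<2\min_{[0,\Theta']}p$.
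\end{enumerate}
The graph has vertices ${\rm Z},{\rm B},{\rm B}'$. The edges ${\rm ZB}$ and ${\rm ZB}'$ have a small rational length $\ell$, and thickness $g\ell$ and $g'\ell$ respectively. The ends $y,y'$ are attached at ${\rm Z}$ and have thickness $1$. The end $x$ is attached at ${\rm B}$ and has thickness $K$. The end $x'$ is attached at ${\rm B}'$ and has thickness $kg'$. This tree can be drawn with the required cyclic order. Multiplying all thicknesses by a common denominator changes nothing, so we work with these rational values.

If $|v''|\le\max_{[0,1]}|f|$, the edge ${\rm ZB}$ contributes $g(v({\rm B})-v({\rm Z}))+O(\ell^2)$ to the Kirchhoff sum at ${\rm Z}$. At ${\rm B}$ it contributes the opposite amount, up to $O(\ell^2)$. The same holds for ${\rm ZB}'$ with $g'$. Let $v$ be a stationary solution and put $s=v({\rm Z})$.

(i) Suppose that $y$ is on and $y'$ is off. Then $s\le\beta$, and the Kirchhoff sum at ${\rm Z}$ is at least $p(s)-q(s)-2g-O(\ell^2)$. This is positive for small $\ell$, a contradiction.

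(ii) Suppose that $x$ and $y$ are on and $x'$ is off. By (i), $y'$ is on. The condition at ${\rm B}'$ gives
\[
s\le v({\rm B}')+kq(v({\rm B}'))+O(\ell^2)\le\Theta'.
\]
The condition at ${\rm B}$ gives $g(v({\rm B})-s)=Kp(v({\rm B}))+O(\ell^2)\ge-O(\ell^2)$. So the sum at ${\rm Z}$ is at least $2p(s)-g'-O(\ell^2)$, which is again positive for small $\ell$.

(iii) Put $w({\rm Z})=\zeta$, $w({\rm B})=a$ and $w({\rm B}')=\xi$. On the two short edges, interpolate with $w''=-\max_{[0,1]}|f|$; the values stay in $(0,1)$ for small $\ell$. Use the tails of Lemma~\ref{lem:tail}, with slope $p(\zeta)+\ep$ on $y$ and $y'$, slope $-q(a)+\ep$ on $x$, and slope $-q(\xi)+\ep$ on $x'$. Up to $O(\ep+\ell^2)$, the Kirchhoff sums at ${\rm Z},{\rm B},{\rm B}'$ are
\[
2p(\zeta)-g(\zeta-a)-g'(\zeta-\xi),\qquad g(\zeta-a)-Kq(a),\qquad g'(\zeta-\Theta).
\]
All three are negative, so $w$ is a barrier when $\ep$ and $\ell$ are small.
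\end{proof}

\noindent
\textbf{Crossing.} \emph{There is a planar module with ends $x,y,x',y'$, in this cyclic order, and the conditions}
\begin{equation}\label{crossing}
x\le x',\qquad y\le y',\qquad x\le y'.
\end{equation}
We say that the wire $xx'$ \emph{dominates} the wire $yy'$.

Normalize the graph of Lemma~\ref{lem:core}, and call it the core. Put a diode on each of its ends, pointing inward on $x,y$ and outward on $x',y'$. Between the core and each inward diode insert a hub with three ends. Join these two hubs by a diode that points from the side of $x$ to the side of $y$. The result is planar, because $x$ and $y$ are neighbors in the cyclic order. By (i), (ii) and Lemma~\ref{lem:glue}(a), every closed set satisfies \eqref{crossing}. Conversely, take values that satisfy \eqref{crossing}. Select in the core all four ends if $x=1$, the set $\{y,y'\}$ if $x=0$ and $y=1$, and the empty set otherwise. The conditions of all diodes hold, so (iii) and Lemma~\ref{lem:glue}(b) give a barrier.

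\medskip
Now let $P$ be transitive and satisfy \eqref{cross}. Recall that $S_i=\{j:P(i,j)=1\}$, so that $j\in S_k$ implies $S_j\subset S_k$. Write $s\preceq k$ if either $S_s=S_k$ or the smallest element of the symmetric difference of $S_s$ and $S_k$ belongs to $S_k$. This is the lexicographic order of the rows of $P$. It is total and transitive, and $S_s\subset S_k$ implies $s\preceq k$.

\begin{lem}\label{lem:lex}
Let $s\preceq k$, $t\in S_s$ and $j\in S_k\setminus S_s$. If $j$ lies strictly between $s$ and $t$, then $t\in S_k$.
\end{lem}

\begin{proof}
Suppose that $t\notin S_k$. By transitivity, $s,t\in S_s\setminus S_k$ and $k\in S_k\setminus S_s$. The smallest element $j_0$ of the symmetric difference belongs to $S_k\setminus S_s$, and it is smaller than both $s$ and $t$. So $j$ lies between $s$ and $t$, while $j_0$ does not. Hence $\{s,t\}$ crosses $\{k,l\}$ for one $l\in\{j,j_0\}$. Then \eqref{cross} gives $l\in S_s$ or $t\in S_k$, a contradiction.
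\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:planar}]
Choose a bijection $h:[N]\to[N]$ such that $h(s)\le h(k)$ implies $s\preceq k$. For each $j$, place hubs at the points ${\rm B}_j=(j,0)$ and ${\rm A}_j=(j,h(j))$ of the plane. The end $\Omega_j$ goes down from ${\rm B}_j$. Draw the following directed wires, each labeled $j$:
\begin{itemize}
\item an \emph{ascending} wire from ${\rm B}_j$ to ${\rm A}_j$;
\item two \emph{horizontal} wires from ${\rm A}_j$, to $(0,h(j))$ and to $(N+1,h(j))$, each beginning with a diode;
\item a \emph{descending} wire from $(j+\frac12,N+1)$ to $(j+\frac12,0)$ and then to ${\rm B}_j$, ending with a diode.
\end{itemize}
The diodes point along the wires. Close the loose ends of the wires by hubs with one end. Wherever two wires cross, insert the crossing module or its mirror image, as follows. A horizontal wire $s$ dominates a descending wire $j$ if $j\in S_s$. At every other crossing, the ascending or descending wire dominates the horizontal one. The result is a connected planar module.

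Consider a state that selects a closed set in every piece and gives $\Omega_k$ the value $1$. This value travels up the ascending wire $k$, along the horizontal wires $k$, and down every descending wire $j\in S_k$. Hence $S_k\subset\Gamma_\Omega(\{k\})$.

It remains to show that $S_k$ is closed. Cut the wires at the crossings into segments. Give the value $1$ to exactly the following objects:
\begin{itemize}
\item the end $\Omega_j$, the hubs ${\rm B}_j,{\rm A}_j$ and the ascending wire $j$, if $j\in S_k$;
\item a segment of the descending wire $j$, if $j\in S_k$ and $s\preceq k$ for every horizontal wire $s$ that it has still to cross;
\item a segment of a horizontal wire $s$, if $s\preceq k$ and $t\in S_k$ for every descending wire $t\in S_s$ that it has still to cross.
\end{itemize}
At a diode, the link next to the hub takes the value of the hub, and the other link takes the value of the segment.

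Values do not decrease along wires. The diode at ${\rm B}_j$ is respected, because the value $1$ on the descending wire $j$ requires $j\in S_k$. The diodes at ${\rm A}_j$ are respected, because $j\in S_k$ implies $S_j\subset S_k$ and $j\preceq k$. We check the last inequality of \eqref{crossing} at each crossing.

Suppose that a horizontal wire $s$ arrives with value $1$ at a descending wire $j\in S_s$. Then $j\in S_k$ and $s\preceq k$. Every lower horizontal wire $s'$ satisfies $s'\preceq s\preceq k$. So the descending wire leaves with value $1$.

Suppose instead that a dominating vertical wire $j$ arrives with value $1$ at a horizontal wire $s$. Then $j\in S_k$. Also $s\preceq k$: for a descending wire this holds by definition, and for an ascending wire $h(s)<h(j)$ gives $s\preceq j\preceq k$. Let $t\in S_s$ be a descending wire that the horizontal wire has still to cross. If $j\notin S_s$, then $j$ lies strictly between $s$ and $t$, so $t\in S_k$ by Lemma~\ref{lem:lex}. If $j\in S_s$, the wire $j$ is ascending. Then $S_j\subset S_s$ and $s\preceq j$ force $S_s=S_j\subset S_k$, and again $t\in S_k$. So the horizontal wire leaves with value $1$.

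Thus $S_k$ is closed and $\Gamma_\Omega(\{k\})=S_k$ for every $k$. Lemma~\ref{lem:plain} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unif} on unification}\label{ss:unif}

We build a junction that barely lets the front pass. Unification slightly increases the flux absorbed by one of its edges, and this suffices to stop the front.

\begin{proof}
\emph{Step 1: the graph.} Let $w_\eta$ solve $w''+f(w)=0$ with $w(0)=a$ and $w'(0)=-q(a)-\eta$. The function $w_0$ is a tail of the pulse, so $\xi_0=w_0(L_1)\in(0,a)$ and $w_0'(L_1)=-q(\xi_0)$. Since $f(\xi_0)<0$, there is $\gamma>0$ such that, for all $\xi$ near $\xi_0$, the parabolas
\[
y_k(x)=\xi-\gamma x(L_k-x)\qquad(0\le x\le L_k,\ \ k=2,\dots,m)
\]
take values in $(0,a)$ and satisfy $y_k''+f(y_k)\le0$. Fix $\eta>0$ so small that $\xi=w_\eta(L_1)$ is such a value, that $0<w_\eta\le a$ on $[0,L_1]$, and that
\begin{equation}\label{atQ}
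-w_\eta'(L_1)\le q(\xi)+\gamma L_2 .
\end{equation}
Whether $\kappa$ is rational or not, there are arbitrarily large integers $r$ for which the fractional part of $r\kappa$ is less than $\eta/q(a)$. So we can choose integers $r\ge1$ and $s\ge m$ with
\begin{equation}\label{rs}
0\le r\kappa-(s+1)<\eta/q(a).
\end{equation}
By \eqref{pq}, for small $\ep>0$ we have
\begin{equation}\label{atZ}
r(p(a)+\ep)<s(q(a)-\ep)+q(a)+\eta .
\end{equation}
We also take $\ep$ so small that the periodic solution $y$ with $y(0)=a$, $y'(0)=-q(a)+\ep$ goes below $\xi$. Let $x_*$ be the first positive point where $y$ crosses $\xi$ upward, and fix $\Lambda>x_*$.

Let $G$ have two vertices ${\rm Z},{\rm B}$, joined by an edge $E=[0,\Lambda]$ of thickness $s$, with $0$ corresponding to ${\rm Z}$. Attach at ${\rm Z}$ the end $\Omega_N$ of thickness $r$ and the end $\Omega_1$ of thickness $1$. Attach at ${\rm B}$ the ends $\Omega_2,\dots,\Omega_m$, of thickness $1$.

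\emph{Step 2: propagation on $G$.} Let $v=\widehat v_N$. Then $v>0$, since at a zero of $v$ all slopes would vanish and $v$ would vanish identically. By Lemma~\ref{lem:half}, $v'\ge-q(v)$ at every point of an end where $v\le\beta$.

Suppose that $\zeta=v({\rm Z})\le\beta$. By \eqref{K}, \eqref{pq} and \eqref{rs}, on $E$ we have
\[
s\,v'(0)\le-rp(\zeta)+q(\zeta)\le-s\,q(\zeta),
\]
and the middle expression is negative. So $v$ has nonnegative energy on $E$, and it decreases along the whole of $E$. Hence $0<v({\rm B})<\beta$ and $-v'(\Lambda)\ge q(v({\rm B}))>0$. The Kirchhoff sum at ${\rm B}$ is then at least $(s-m+1)\,q(v({\rm B}))>0$, which is impossible. Therefore $v({\rm Z})>\beta$.

Suppose next that $v({\rm B})\le\beta$. By Theorem~\ref{thm:dich}, the ends $\Omega_2,\dots,\Omega_m$ are all off, so $s|v'(\Lambda)|\le(m-1)\,q(v({\rm B}))$. Then the energy on $E$ is nonpositive, which contradicts $v({\rm Z})>\beta$. Thus $v({\rm B})>\beta$ as well, and $\Gamma_G(\{N\})=[N]$.

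\emph{Step 3: blocking after unification.} The unified graph has a new vertex ${\rm Q}$. It is joined to ${\rm Z}$ by an edge of length $L_1$ and to ${\rm B}$ by edges of lengths $L_2,\dots,L_m$. Define $w$ as follows.
\begin{itemize}
\item On $\Omega_N$, take the tail of Lemma~\ref{lem:tail}(i) with value $a$ and slope $p(a)+\ep$.
\item On $E$, take $y$ on $[0,x_*]$ and the constant $\xi$ on $[x_*,\Lambda]$.
\item On ${\rm ZQ}$ take $w_\eta$, and on the edges from ${\rm B}$ to ${\rm Q}$ take the $y_k$.
\item On the new outer path, take the decreasing tail of the pulse that starts from $\xi$.
\end{itemize}
Then $w$ is continuous, with $w({\rm Z})=a$ and $w({\rm B})=w({\rm Q})=\xi$. The Kirchhoff sum is negative at ${\rm Z}$ by \eqref{atZ}, and nonpositive at ${\rm Q}$ by \eqref{atQ}. At ${\rm B}$ it equals $-\gamma(L_2+\dots+L_m)$. So $w$ is a supersolution that is eventually $1$ on $\Omega_N$ and tends to $0$ along the new outer path. By Theorem~\ref{thm:min}, the front is blocked.

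\emph{Step 4: equal thickness.} Glue to $\Omega_N$, by a long link, an adapter from thickness $r$ to thickness $1$. The conclusion of Step 2 persists by Lemma~\ref{lem:glue}(a). That of Step 3 persists because $w$ extends by the constant $1$. Finally, replace each thick edge by parallel edges of thickness $1$.
\end{proof}

\end{document}
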